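# CLASSIFICATION OF SIMPLE $\mathbb Z^n$-GRADED LIE ALGEBRAS WITH A VIRASORO FRAME

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We classify the graded simple $\mathbb Z^n$-graded Lie algebras of finite growth that contain centerless Virasoro subalgebras in $n$ independent directions, in general position. No bound on the homogeneous components is assumed. The algebras obtained are exactly the generalized Witt algebras and the generalized special algebras with nonzero twist. In particular, a simple Lie algebra of finite growth graded by a high rank Virasoro subalgebra is a generalized Witt algebra.

**KEYWORDS:** Simple graded Lie algebra, finite growth, high rank Virasoro algebra, uniformly bounded module, generalized Witt algebra, Cartan type.

## §1. Introduction

All Lie algebras are complex. The Witt algebra, or centerless Virasoro algebra, has a basis $\{e_k\mid k\in\mathbb Z\}$ with
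$$[e_j,e_k]=(k-j)e_{j+k}.\tag{1.1}$$
For a subgroup $M\cong\mathbb Z^n$ of $\mathbb C$, the centerless high rank Virasoro algebra $\overline{\rm Vir}[M]$ of [16] has a basis $\{E_\mu\mid\mu\in M\}$ with $[E_\mu,E_\nu]=(\nu-\mu)E_{\mu+\nu}$.

Fix $\Lambda\cong\mathbb Z^n$ and put $\mathfrak d={\rm Hom}(\Lambda,\mathbb C)$. On any $\Lambda$-graded Lie algebra $L=\bigoplus L_\lambda$, an element $d\in\mathfrak d$ acts as the derivation equal to $d(\lambda)$ on $L_\lambda$. We always assume that $\dim L_\lambda<\infty$ and that the support $\{\lambda\mid L_\lambda\ne0\}$ generates $\Lambda$.

**Definition 1.1.** (1) $L$ is *graded simple* if it is nonabelian and has no graded ideals other than $0$ and $L$. It has *finite growth* if $\dim L_\lambda$ is bounded by a polynomial in $|\lambda|$.

(2) A *Virasoro frame* of $L$ consists of linearly independent $\alpha_1,\dots,\alpha_n\in\Lambda$ and subalgebras $\mathfrak w_1,\dots,\mathfrak w_n$ with the following properties. Each $\mathfrak w_i$ has a basis $e^{(i)}_k\in L_{k\alpha_i}$ satisfying (1.1), and
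$${\rm ad}\,e_0^{(i)}=d_i\in\mathfrak d,\qquad d_i(\alpha_j)\neq0\quad\text{for all }i,j.\tag{1.2}$$

(3) For a nonzero subspace $T\subset\mathfrak d$, the *generalized Witt algebra* is $W(\Lambda,T)=\bigoplus_\lambda t^\lambda T$, with
$$[t^\mu a,t^\nu b]=t^{\mu+\nu}\big(a(\nu)b-b(\mu)a\big).\tag{1.3}$$

(4) Let $\dim T\ge2$ and $0\ne\chi\in T^*$. Write $\hat\lambda=\lambda|_T+\chi\in T^*$. The *generalized special algebra* $S(\Lambda,T,\chi)$ is the sum of the spaces $t^\lambda\ker\hat\lambda$ over all $\lambda$ with $\hat\lambda\ne0$. When $\dim T=2$, the degrees with $\hat\lambda=-\chi$ are also omitted. ∎

For $a\in\ker\hat\mu$, $b\in\ker\hat\nu$ and $\lambda=\mu+\nu$, formula (1.3) reads
$$[t^\mu a,t^\nu b]=t^\lambda\big(a(\hat\lambda)b-b(\hat\lambda)a\big).\tag{1.4}$$
This vanishes if $\hat\lambda=0$. It also vanishes if $\dim T=2$ and $\hat\mu=-\hat\nu\neq 0$, since $a,b$ are then proportional. So $S(\Lambda,T,\chi)$ is a subalgebra. These algebras go back to Kawamoto [12] and Đoković–Zhao [4].

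For $n=1$, the graded simple Lie algebras of finite growth were classified by Mathieu [13], who proved a conjecture of Kac. For $n\ge2$ the problem is open. Osborn and Zhao [15] studied $\mathbb Z^2$-graded algebras that contain a Virasoro algebra and have components of dimension at most one. Iohara and Mathieu [7] solved the problem when every component has dimension exactly one. Their main family consists essentially of the algebras above with $\dim T=1$ in (3) and $\dim T=2$ in (4). We know of no classification for $n\geq2$ that allows larger components.

Kac and van de Leur [11] singled out the $\mathbb Z$-graded superalgebras whose grading comes from a Virasoro subalgebra. Definition 1.1(2) is the corresponding condition in rank $n$. Our main result solves the classification problem under this condition, for arbitrary multiplicities.

**Theorem 1.2.** A $\Lambda$-graded Lie algebra is graded simple, has finite growth and has a Virasoro frame if and only if it is isomorphic, as a graded algebra, to some $W(\Lambda,T)$ or $S(\Lambda,T,\chi)$. In particular, all its components then have dimension at most $n$.

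**Corollary 1.3.** Let $L$ be a simple Lie algebra containing $\overline{\rm Vir}[M]$. Suppose that ${\rm ad}\,E_0$ is diagonalizable, that $M$ has finite index in the group $\Lambda$ generated by its eigenvalues, and that the resulting $\Lambda$-grading has finite growth. Then $L\cong W(\Lambda,T)$ for some $T$.

**Remark 1.4.** The problem without a frame is not solved here. Multiloop algebras, Hamiltonian algebras and Lie algebras of quantum tori lie outside Theorem 1.2. The theorem of [7] assumes no frame, so neither result contains the other. ∎

One step comes from Su's treatment of Harish-Chandra modules over the high rank Virasoro algebras [17]. Su shows that a simple module is either of generalized highest weight type or uniformly bounded. His method is to compare every weight space with a fixed finite window of weights, and to transport multiplicities along the rank one subalgebras attached to a basis of the lattice (Lemmas 2.2 and 2.4 there). We apply this transport to the adjoint module in §2, and a similar window appears for the full dual of $L$ in §3. In the dual, the window produces a subalgebra of finite codimension.

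Two further ingredients are borrowed. The first is the quadratic identity of Billig and Futorny [2]. The second is the passage from local fields to Cartan's classification, as in the work of Bakalov, D'Andrea and Kac [1].

## §2. Uniform boundedness

From now until the proof of the converse in §4, $L$ is graded simple of finite growth and has a Virasoro frame. Note that $d_i(\alpha_i)=1$.

Put $\Lambda'=\bigoplus\mathbb Z\alpha_i$. An *$i$-line* is a coset $\lambda+\mathbb Z\alpha_i$. We call $\lambda$ *regular* if $d_j(\lambda)\ne0$ for all $j$. By (1.2), all but finitely many points of each $i$-line are regular.

We use three known facts about the Witt algebra.

* **(V1)** [14] A simple weight module with finite-dimensional weight spaces is a highest weight module, a lowest weight module, or a module of the intermediate series. In a nontrivial simple module of the intermediate series, every nonzero weight of its coset modulo $\mathbb Z$ has multiplicity one.
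* **(V2)** [10] At central charge $0$, the Verma module of weight $h$ is simple unless $h=(j^2-1)/24$ for some $j\in\mathbb Z$, up to the sign convention for $h$.
* **(V3)** [2, §3] Put $\Omega^{(m)}_{k,l}=\sum_{j=0}^m(-1)^j\binom mj e_{k-j}e_{l+j}$. The elements $\Omega^{(3)}_{k,l}$ annihilate the simple modules of the intermediate series. For $m\ge2$, each $\Omega^{(4m)}_{k,l}$ is a linear combination of products of two elements $\Omega^{(m)}$.

**Lemma 2.1.** Let $V$ be the sum of the $L_\lambda$ over an $i$-line. The components of $V$ with $d_i(\lambda)\ne0$ all have the same dimension $r$. Moreover, the $\mathfrak w_i$-module $V$ has a filtration of length at most $2r+1$ in which each factor is either a simple module of the intermediate series or is annihilated by $\mathfrak w_i$.

**Proof.** The $L_\lambda$ are the weight spaces of $V$, and their dimensions grow at most polynomially.

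Suppose that $V$ has a nontrivial simple highest or lowest weight subquotient. Its generator $v$ has a weight $h\ne0$. For $q\geq 1$, the elements $e_{qk}/q$ span a Witt algebra, for which $v$ has weight $h/q$. By (V2), $v$ generates a Verma module over this algebra when $q$ is large. The multiplicities of that module are the partition numbers, which contradicts polynomial growth. By (V1), all nontrivial simple subquotients of $V$ therefore belong to the intermediate series.

Fix a nonzero weight $b$ of the coset. A subquotient with nonzero action has a nonzero weight. It then has a nontrivial simple subquotient, and so it has the weight $b$. Hence a filtration of $V$ has at most $\dim V_b$ factors with nonzero action.

Choose a filtration with the largest number of such factors. By maximality, it can be refined so that these factors are simple. Adjacent factors with zero action can be merged, since $e_0$ is diagonalizable and generates $\mathfrak w_i$ as an ideal. The number of nontrivial factors then equals $\dim V_b$ for every nonzero $b$. ∎

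**Lemma 2.2.** On each coset of $\Lambda'$, the dimension of $L_\lambda$ is the same at all regular points. In particular, it is bounded on the regular points by a constant $R$.

**Proof.** Take two regular points of one coset. Move each along its $1$-line to a regular point, so that the two new points have the same $\alpha_1$-coordinate. Only finitely many choices of this coordinate are excluded. Repeat with $\alpha_2,\dots,\alpha_n$. The two points now coincide, and by Lemma 2.1 no move has changed the dimension. ∎

Every $i$-line contains a regular point, so $r\le R$ in Lemma 2.1. If the $\Omega^{(m)}$ annihilate a submodule and the corresponding quotient, then by (V3) the $\Omega^{(4m)}$ annihilate the whole module. With $m=3\cdot4^{2R}$ we obtain
$$\sum_{j=0}^m(-1)^j\binom mj\,{\rm ad}\,e^{(i)}_{k-j}\ {\rm ad}\,e^{(i)}_{l+j}=0\quad\text{on }L,\ \text{ for all }i,k,l.\tag{2.1}$$

## §3. Subspaces of finite codimension

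Fix $i$ for the moment and write $e_k=e_k^{(i)}$. Let $A=\mathbb C[z^{\pm1}]$, and define the linear map $e:A\to L$ by $e(z^k)=e_k$. Put $P_i=[\mathfrak w_i,L]$. We claim that
$$P_i=[\mathfrak w_i,P_i],\qquad L=P_i+[P_i,P_i].\tag{3.1}$$
The first equality holds because $\mathfrak w_i$ is perfect. For the second, let $Y\subset P_i$ be the sum of the $L_\lambda$ with $d_i(\lambda)\neq 0$. Then $Y+[Y,Y]$ is a nonzero graded ideal, so it equals $L$.

We view a $p$-linear map on $A$ as a linear map on $A^{\otimes p}=\mathbb C[z_1^{\pm1},\dots,z_p^{\pm1}]$. A polynomial *kills* such a map if the map vanishes on the ideal that the polynomial generates. The polynomials killing a given map form an ideal. For example, (2.1) says that $(z_1-z_2)^m$ kills $(f,g)\mapsto{\rm ad}\,e(f)\,{\rm ad}\,e(g)$.

A *field* is a linear map $A\to L$. Two fields $a,b$ are *$c$-local* if $(z_1-z_2)^c$ kills $(f,g)\mapsto[a(f),b(g)]$. A *basic field* is a finite sum of fields $f\mapsto[e(gf),u]$ with $g\in A$ and $u\in P_i$. By (3.1), the values of basic fields span $P_i$. The field $e$ is itself basic, because
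$$2e(f)=[e(z^{-1}f),e_1]-[e(f),e_0].$$

**Lemma 3.1.** Let $c=27m$ and let $a,b$ be basic fields. For every $y\in L$, the fields $a$ and $f\mapsto[a(f),y]$ are both $c$-local with $b$.

**Proof.** We first show that $a$ and $b$ are $3m$-local. Write $e(f)u$ for $[e(f),u]$. For $u,v\in L$ put
$$B=[e(f_1)e(f_2)u,\ e(f_3)e(f_4)v],\qquad B'=[e(f_3)e(f_2)u,\ e(f_1)e(f_4)v].$$
With $u'=e(f_2)u$ and $v'=e(f_4)v$, the Leibniz rule gives
$$B+B'=e(f_1)e(f_3)[u',v']-[e(f_1)e(f_3)u',v']-[u',e(f_1)e(f_3)v'].$$
By (2.1), $(z_1-z_3)^m$ kills $B+B'$, while $(z_3-z_2)^m$ kills $B'$ and $(z_1-z_2)^m$ kills $B$. Thus $B$ is killed by $(z_1-z_2)^m$ and by $(z_1-z_3)^m(z_3-z_2)^m$. The ideal generated by these two polynomials contains $(z_1-z_3)^{3m}$. Fixing $f_2$ and $f_4$ proves the assertion.

The next step is Dong's lemma (see [8]). Suppose that $a_1,a_2,a_3$ are pairwise $q$-local. The map $[[a_1(f_1),a_2(f_2)],a_3(f_3)]$ is killed by $(z_1-z_2)^q$. By the Jacobi identity it is also killed by $(z_1-z_3)^q(z_2-z_3)^q$, and hence by $(z_1-z_3)^{3q}$. So for fixed $g$, the field $f\mapsto[a_1(f),a_2(g)]$ is $3q$-local with $a_3$.

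One application treats $y\in P_i$. Two applications and the Jacobi identity treat $y\in[P_i,P_i]$. By (3.1) this covers all $y$. ∎

Let $I=(z-1)A$, and define
$$F_i^N=[e(I^N),P_i]+\big[[e(I^N),P_i],L\big],\qquad F^N=\sum_{i=1}^nF_i^N.\tag{3.2}$$

**Lemma 3.2.** We have $[F_i^{N+2c},L]\subset F_i^N$, and $d(F_i^{N+1})\subset F_i^N$ for all $d\in\mathfrak d$.

**Proof.** By (3.1), the first assertion follows once we show $[F_i^{N+c},P_i]\subset F_i^N$. For the first summand in (3.2) this is clear.

For the second summand, consider $[[a(f),y],b(g)]$ with $a,b$ basic and $f\in I^{N+c}$. The element $f\otimes g$ lies in the ideal generated by $(z_1-z_2)^c$ and $(z_2-1)^N$. By Lemma 3.1, the bracket is therefore a sum of terms $[[a(f'),y],b(g')]$ with $g'\in I^N$. These terms lie in $F_i^N$.

The second assertion follows from $d(e(f))=d(\alpha_i)\,e(z\,df/dz)$ and $d(P_i)\subset P_i$. ∎

Let $L^*=\prod_\lambda L_\lambda^*$ be the full dual, with the coadjoint action. Let $X_i^N\subset L^*$ be the annihilator of $F_i^N$. Thus $\xi\in X_i^N$ if and only if, for all homogeneous $u\in P_i$ and $y\in L$, the sequences
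$$k\mapsto\xi([e_k,u]),\qquad k\mapsto\xi([[e_k,u],y])\tag{3.3}$$
are polynomials of degree less than $N$. By Lemma 3.2, $L\cdot X_i^N\subset X_i^{N+2c}$.

**Lemma 3.3.** If $\xi\in X_i^N$ vanishes on $L_\lambda$ for $N$ points $\lambda$ of an $i$-line, then it vanishes on the whole line.

**Proof.** Let $\eta$ be the restriction of $\xi$ to the line, extended by zero. Each sequence in (3.3) involves a single $i$-line, so $\eta\in X_i^N$. Every polynomial $k\mapsto\eta([e_k,u])$ has $N$ zeros, and so is zero. By (3.1), $\eta$ annihilates $P_i$. Hence $\eta$ is supported in at most one degree, the one where $d_i$ vanishes.

For homogeneous $y_1,\dots,y_p$, the functional $y_1\cdots y_p\eta$ is also supported in at most one degree, and it lies in some $X_i^{N'}$. By the same argument it annihilates $P_i$. So $\eta$ annihilates the ideal generated by $P_i$, which is $L$. ∎

**Lemma 3.4.** We have ${\rm codim}\,F^N\le R\,[\Lambda:\Lambda']\,N^n$ for all $N$, and $F^N\neq L$ for large $N$.

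**Proof.** In each coset of $\Lambda'$ choose a window
$$\Big\{\lambda_0+\sum k_i\alpha_i\ \Big|\ 0\le k_i<N\Big\}$$
consisting of regular points. Suppose that $\xi\in\bigcap_iX_i^N$ vanishes on these windows. Applying Lemma 3.3 for $i=1,\dots,n$ in turn gives $\xi=0$. Together with Lemma 2.2, this proves the bound.

For the second assertion we construct nonzero functionals $\xi_0,\dots,\xi_n$ such that $\xi_i$ is supported on one coset of $\mathbb Z\alpha_1+\dots+\mathbb Z\alpha_i$ and lies in $X_1^N\cap\dots\cap X_i^N$ for large $N$. Let $\xi_0$ be any nonzero functional supported in one degree.

Suppose that $\xi_{i-1}$ is given. Since $P_i$ generates $L$ as an ideal, we may replace $\xi_{i-1}$ by some $y_1\cdots y_p\xi_{i-1}$, with the $y_j$ homogeneous, and assume that $\xi_{i-1}(P_i)\ne0$. Put
$$\xi_i=\sum_{l\in\mathbb Z}e_l^{(i)}\xi_{i-1}.$$
The terms have disjoint supports and are not all zero, so $\xi_i$ is a well-defined nonzero functional. For $j<i$, all terms lie in one space $X_j^{N+2c}$, and hence so does $\xi_i$.

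Finally, let $b_k$ denote $[e_k,u]$ or $[[e_k,u],y]$, as in (3.3). By degree considerations, either all $\xi_i(b_k)$ vanish, or there is an integer $l_0$ with
$$\xi_i(b_k)=-\xi_{i-1}([e_{l_0-k},b_k])\quad\text{for all }k.$$
By Lemma 3.1, the $c$-th difference of this sequence is zero. So $\xi_i\in X_i^c$. The functional $\xi_n$ annihilates $F^N$ for large $N$. ∎

## §4. Proof of Theorem 1.2

Let $\mathbf W_s={\rm Der}\,\mathbb C[[x_1,\dots,x_s]]$, and let $\mathfrak m=(x_1,\dots,x_s)$. A subalgebra of $\mathbf W_s$ is *transitive* if it maps onto $\mathbf W_s/\mathfrak m\mathbf W_s$. We use two classical results.

* **(C1)** [3] If $K$ is a subalgebra of codimension $s$ in $L$, there is a homomorphism $\varphi:L\to\mathbf W_s$ with transitive image and $\varphi^{-1}(\mathfrak m\mathbf W_s)=K$.
* **(C2)** (Cartan; see [6], and [1, 9] for the derivations.) Let $S\subset\mathbf W_s$ be closed, transitive and infinite-dimensional. Suppose that $S\cap\mathfrak m\mathbf W_s$ is maximal in $S$ and that $[S,S]$ is dense in $S$. Then $S$ is $\mathbf W_s$, or consists of all vector fields preserving a volume form ($s\ge2$), a symplectic form ($s\ge4$) or a contact distribution ($s\geq3$). It has no nontrivial closed ideals. Each continuous derivation of $S$ is given by a unique element of $\mathbf W_s$, which multiplies the form by a constant or preserves the distribution.

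In each case of (C2), $\dim S/(S\cap\mathfrak m^j\mathbf W_s)$ is at least a positive constant times $j^s$.

Put $\Lambda_{\mathbb C}=\Lambda\otimes\mathbb C$. Every coset of $\Lambda'$ is Zariski dense in $\Lambda_{\mathbb C}$. The words "almost all" will mean "outside the zero set of a nonzero polynomial".

**Lemma 4.1.** For some $T\subset\mathfrak d$, the algebra $L$ is a graded subalgebra $\bigoplus t^\lambda V_\lambda$ of $W(\Lambda,T)$. Moreover $V_\lambda\subset\hat V_\lambda$ for all $\lambda$, where either

* (W) $\hat V_\lambda=T$, or
* (S) $\dim T\geq 2$ and $\hat V_\lambda=\ker\hat\lambda$, for some $\chi\ne0$,

and the following holds: if a polynomial map $p:\Lambda_{\mathbb C}\to T^*$ satisfies $p(\lambda)(V_\lambda)=0$ for all $\lambda\in\Lambda$, then $p(\lambda)(\hat V_\lambda)=0$ for all $\lambda\in\Lambda$.

**Proof.** *Step 1: a realization by vector fields.* By Lemma 3.4, some $\xi\ne0$ annihilates some $F^{N_0}$. Its stabilizer in $L$ is a proper subalgebra, because $L$ is perfect. By Lemma 3.2, the stabilizer contains $F^{N_1}$, where $N_1=N_0+2c$. Choose a maximal subalgebra $K$ containing it. Then $K$ has finite codimension $s$, and we take $\varphi$ as in (C1).

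The homogeneous elements of $\ker\varphi$ span a proper graded ideal, so $\varphi$ is injective on each $L_\lambda$. It is then injective on the simple algebra $\mathfrak w_1$. Hence the closure $S$ of $\varphi(L)$ satisfies the hypotheses of (C2). Lemma 3.2 and transitivity give, by induction on $j$,
$$\varphi(F^{N_1+2cj})\subset\mathfrak m^{j+1}\mathbf W_s.\tag{4.1}$$

*Step 2: the degree derivations.* Let $T$ be the space of those $d\in\mathfrak d$ for which there is $D_d\in\mathbf W_s$ normalizing $S$ with $\varphi\circ d={\rm ad}\,D_d\circ\varphi$. Let $\delta_1,\dots,\delta_r$ be a basis of a complement of $T$ in $\mathfrak d$. Define a homomorphism $\Phi:L\to S[[y_1,\dots,y_r]]$ by
$$\Phi(u)=\exp\Big(\sum\delta_j(\lambda)y_j\Big)\varphi(u),\qquad u\in L_\lambda.$$
We claim that $\Phi(L)$ is dense. The argument is a variant of Guillemin's description of minimal ideals [5].

Let $G$ be the closure of $\Phi(L)$, and let $G_1$ be its image in $S\oplus\bigoplus_jSy_j$, that is, modulo $(y)^2$. By linear compactness, $G_1$ is closed and projects onto $S$. The intersection $H=G_1\cap\bigoplus_jSy_j$ is a closed $S$-submodule of $S^r$.

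Suppose that $H\ne S^r$. The continuous dual of $S$ is a simple $S$-module of countable dimension, so its endomorphisms are scalars. Hence there are scalars $c_j$, not all zero, such that $\sum c_ju_j=0$ whenever $\sum u_jy_j\in H$. The pairs $(u,\sum c_ju_j)$, for $u+\sum u_jy_j\in G_1$, then form the graph of a continuous derivation of $S$. This gives $\sum c_j\delta_j\in T$, a contradiction.

So $G_1$ is the whole space. Since $[S,S]$ is dense in $S$, taking brackets shows inductively that $G$ is everything modulo each power of $(y)$. This proves the claim.

It follows that $L$ maps onto
$$\big(S/(S\cap\mathfrak m^j\mathbf W_s)\big)\otimes\mathbb C[y]/(y_1^j,\dots,y_r^j).$$
The coefficient of $y^a$ in $\Phi(u)$ is $\varphi(\delta^au)/a!$. By (4.1) and Lemma 3.2, the kernel of this surjection contains $F^{N_1+(2c+r)j}$. Comparing dimensions as $j\to\infty$ and using Lemma 3.4, we get $s+r\le n$. Thus $\dim T\ge s$.

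*Step 3: $T$ acts by translations.* Suppose that $D_d$ vanishes at the origin for some nonzero $d\in T$. Then $D_d$ acts on the finite-dimensional space $S/(S\cap\mathfrak m\mathbf W_s)$. An eigenvector in its dual pulls back to a nonzero functional on $L$. This functional annihilates $F^{N_1}$ and is supported on a hyperplane $d(\lambda)={\rm const}$.

Choose $i$ with $d(\alpha_i)\ne0$. The hyperplane meets each $i$-line at most once, so the functional is zero by Lemma 3.3. This is a contradiction.

Hence $\dim T=s$, and the $D_d$ span the tangent space at the origin. They commute, by the uniqueness in (C2). After a formal change of coordinates they are therefore the constant vector fields. Elements of $T^*$, and so elements of $\Lambda$, now define linear functions of $x$.

For $u\in L_\lambda$ we have $[D_d,\varphi(u)]=d(\lambda)\varphi(u)$. This forces $\varphi(u)=\exp(\lambda(x))D_v$ for some $v\in T$. The map $u\mapsto t^\lambda v$ embeds $L$ in $W(\Lambda,T)$.

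*Step 4: the type of $S$.* A distribution invariant under all translations is integrable, so $S$ is not of contact type.

A form that is multiplied by constants under translations equals $\exp(\chi(x))$ times a constant form, for some $\chi\in T^*$. If $S$ preserves a volume form, we obtain $V_\lambda\subset\ker(\lambda|_T+\chi)$. If $S$ preserves a symplectic form and $s\geq4$, closedness of the form forces $\chi=0$. Its top power is then a constant volume form, and the same inclusion holds with $\chi=0$.

But if $V_\lambda\subset\ker(\lambda|_T)$ for all $\lambda$, then (1.3) gives $[e_{-1}^{(1)},e_1^{(1)}]=0$, which is false. So either $S=\mathbf W_s$, which is case (W), or $S$ preserves a volume form with $\chi\neq0$, which is case (S).

Finally, let $p$ be a polynomial map as in the statement. A finite combination of Taylor coefficients gives a continuous functional on $\mathbf W_s[[y]]$ that takes the value $p(\lambda)(v)$ on
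$$\exp\Big(\lambda(x)+\sum\delta_j(\lambda)y_j\Big)D_v.$$
This functional vanishes on $\Phi(L)$, and so on $S[[y]]$ by Step 2. The latter space contains all the displayed elements with $v\in\hat V_\lambda$. ∎

We next describe the frame inside $W(\Lambda,T)$. Fix $i$, write $\alpha=\alpha_i$, and let $e_k=t^{k\alpha}u_k$. Then $u_0=d_i$, because the support of $L$ generates $\Lambda$. Relation (1.1) becomes
$$k\,u_j(\alpha)u_k-j\,u_k(\alpha)u_j=(k-j)u_{j+k}.$$
Evaluating at $\alpha$ shows that $u_k(\alpha)=\sigma^k$ for some $\sigma\neq0$. After replacing $e_k$ by $\sigma^{-k}e_k$, we have $ku_k-ju_j=(k-j)u_{j+k}$. The equations with $j=1$, together with $(j,k)=(-1,2)$, determine all $u_k$ from $u_0$ and $u_1$. Therefore
$$e_k^{(i)}=t^{k\alpha_i}(d_i+kw_i),\qquad w_i\in T,\quad w_i(\alpha_i)=0.\tag{4.2}$$
Put $p=d_i(\lambda)$, $q=w_i(\lambda)$ and $\theta_i(\lambda)=(q-1)d_i-pw_i$. For $v\in T$, formula (1.3) gives
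$$[e_k,t^\lambda v]=t^{\lambda+k\alpha}\big((p+kq)v-k\,v(\alpha)(d_i+kw_i)\big),\tag{4.3}$$
$$[e_{-k},[e_k,t^\lambda v]]=t^\lambda\big((p+kq)(p-kq+k)v+2k^2v(\alpha)\,\theta_i(\lambda)\big).\tag{4.4}$$

**Lemma 4.2.** We have $V_\lambda=\hat V_\lambda$ for almost all $\lambda\in\Lambda$.

**Proof.** The affine function $\lambda\mapsto\theta_i(\lambda)(\alpha_j)$ takes the value $-d_i(\alpha_j)\ne0$ at $\lambda=0$. Let $g$ be the product of all these functions and all the $d_i$. It is a nonzero polynomial.

Suppose that $g(\lambda)\ne0$ and $0\ne v\in V_\lambda$. Choose $i$ with $v(\alpha_i)\ne0$. By (4.4), $\theta_i(\lambda)\in V_\lambda$. Since $\theta_i(\lambda)(\alpha_1)\neq0$, a second use of (4.4) gives
$$\theta_1(\lambda)\in V_\lambda\quad\text{whenever }g(\lambda)\neq0\text{ and }V_\lambda\neq0.\tag{4.5}$$

Let $\Gamma\subset\Lambda/\Lambda'$ be the set of cosets that meet the support of $L$. If $v(\alpha_i)\ne0$, the coefficient in (4.3) is a nonzero polynomial in $k$. So each coset in $\Gamma$ contains a regular point of the support. By Lemma 2.2, all its regular points lie in the support.

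The coefficient of $[t^\mu\theta_1(\mu),t^\nu\theta_1(\nu)]$ is a polynomial in $(\mu,\nu)$. It is nonzero, since it equals $d_1+w_1$ at $(0,\alpha_1)$. By (4.5) and Zariski density, $\Gamma$ is closed under addition. As $\Gamma$ generates the finite group $\Lambda/\Lambda'$, it is the whole group. Consequently $g(\lambda)\theta_1(\lambda)\in V_\lambda$ for every $\lambda\in\Lambda$.

Let $\mathcal V$ be the space of polynomial maps $Q:\Lambda_{\mathbb C}\to T$ with $Q(\lambda)\in V_\lambda$ for all $\lambda\in\Lambda$. We have just shown that $\mathcal V\ne0$. If $Q\in\mathcal V$ and $b\in V_\nu$, then $[t^{\lambda-\nu}Q(\lambda-\nu),t^\nu b]=t^\lambda Q'(\lambda)$ with $Q'\in\mathcal V$. So the elements $t^\lambda Q(\lambda)$ span a nonzero graded ideal, which must be $L$. Thus $V_\lambda=\{Q(\lambda)\mid Q\in\mathcal V\}$ for all $\lambda$.

Let $\rho$ be the rank of $\mathcal V$ over the field of rational functions on $\Lambda_{\mathbb C}$. Then $\dim V_\lambda=\rho$ for almost all $\lambda$. There are $s-\rho$ polynomial maps $\Lambda_{\mathbb C}\to T^*$ that annihilate $\mathcal V$ and are independent over this field. By Lemma 4.1 they annihilate every $\hat V_\lambda$. Hence $\dim\hat V_\lambda\le\rho$ for almost all $\lambda$. ∎

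**Lemma 4.3.** Each of $W(\Lambda,T)$ and $S(\Lambda,T,\chi)$ is generated by any family consisting of almost all of its homogeneous components.

**Proof.** In $W(\Lambda,T)$ we have $[t^\mu a,t^{\lambda-\mu}a]=a(\lambda-2\mu)\,t^\lambda a$. For $a\neq0$, the scalar is nonzero for almost all $\mu$.

Now let $\lambda$ be a degree of $S(\Lambda,T,\chi)$. Suppose that $\eta\in T^*$ annihilates the coefficients of the brackets (1.4) for almost all $\mu$, where $\nu=\lambda-\mu$. We must show that $\eta\in\mathbb C\hat\lambda$. If not, $\omega=\hat\lambda\wedge\eta$ is a nonzero alternating form on $T$, and $\omega(\ker\hat\mu,\ker\hat\nu)=0$ for almost all $\mu$.

If $\dim T\ge3$, choose $\mu$ with $\hat\mu\notin\langle\hat\lambda,\eta\rangle$. The functionals $\omega(a,\cdot)$ with $a\in\ker\hat\mu$ then span a plane. But they all lie in $\mathbb C\hat\nu$, a contradiction.

If $\dim T=2$, then $\hat\mu+\hat\nu=\hat\lambda+\chi\ne0$. So we can choose $\mu$ with $\hat\mu$ and $\hat\nu$ independent. The lines $\ker\hat\mu$ and $\ker\hat\nu$ then span $T$, which forces $\omega=0$, again a contradiction. ∎

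Now we can finish the proof of Theorem 1.2. In case (W), Lemmas 4.2 and 4.3 give $L=W(\Lambda,T)$.

In case (S), they give $L\supset S(\Lambda,T,\chi)$. For the opposite inclusion, recall that $L=[L,L]$. By (1.4), $V_\lambda=0$ when $\hat\lambda=0$. The observation after (1.4) then shows that $V_\lambda=0$ when $\dim T=2$ and $\hat\lambda=-\chi$. So $L=S(\Lambda,T,\chi)$.

It remains to prove the converse. Both families clearly have finite growth. Let $J$ be a graded ideal containing some $t^\lambda v\neq0$.

* In $W(\Lambda,T)$, bracketing with $t^\mu a$ gives the map $a\mapsto a(\lambda)v-v(\mu)a$. It is invertible on $T$ when $v(\mu)\ne0$ and $v(\mu)\neq v(\lambda)$.
* In $S(\Lambda,T,\chi)$, put $l=\widehat{\lambda+\mu}$. We get the map $a\mapsto a(l)v-v(l)a$ from $\ker\hat\mu$ to $\ker l$. It is bijective when $v(l)\neq0$ and $v(\hat\mu)\neq0$.

So $J$ contains almost all components. By Lemma 4.3, $J$ is the whole algebra.

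To construct a frame, choose a nonzero $d\in T$, lying in $\ker\chi$ in the special case. Choose independent $\alpha_1,\dots,\alpha_n$ with $d(\alpha_i)\ne0$, and put $d_i=d/d(\alpha_i)$. For $W(\Lambda,T)$ take $w_i=0$. For $S(\Lambda,T,\chi)$, the functionals $\alpha_i|_T$ and $\chi$ are independent, so we can take $w_i\in T$ with $w_i(\alpha_i)=0$ and $\chi(w_i)=-1$. In both cases (4.2) defines a Virasoro frame. This proves Theorem 1.2. ∎

**Proof of Corollary 1.3.** For a basis $\alpha_1,\dots,\alpha_n$ of $M$, the elements $e_k^{(i)}=E_{k\alpha_i}/\alpha_i$ form a Virasoro frame. By Theorem 1.2, it suffices to exclude $L=S(\Lambda,T,\chi)$.

Fix $i$, let $\lambda\in M$, and write $E_\lambda=t^\lambda v$. In $\overline{\rm Vir}[M]$ we have
$$[e_{-k},[e_k,E_\lambda]]=(p-k)(p+2k)E_\lambda.$$
Comparing the coefficients of $k^2$ with (4.4) gives
$$q(1-q)v+2v(\alpha_i)\theta_i(\lambda)=-2v.$$
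If $v(\alpha_i)=0$, then $q\in\{-1,2\}$. Otherwise, evaluation at $\alpha_i$ gives $q\in\{0,3\}$. So the linear function $q=w_i(\lambda)$ takes finitely many values on $M$, and hence $w_i=0$.

By (4.2), $L$ then contains $t^{k\alpha_i}d_i$ for all $k$. In $S(\Lambda,T,\chi)$ this would require $k+\chi(d_i)=0$ for all $k$, which is impossible. ∎

## Reference

[1] B. Bakalov, A. D'Andrea and V. G. Kac, "Theory of finite pseudoalgebras," *Adv. Math.* **162** (2001), 1–140.

[2] Y. Billig and V. Futorny, "Classification of simple $W_n$-modules with finite-dimensional weight spaces," arXiv:1304.5458.

[3] R. J. Blattner, "Induced and produced representations of Lie algebras," *Trans. Amer. Math. Soc.* **144** (1969), 457–474.

[4] D. Ž. Đoković and K. Zhao, "Generalized Cartan type S Lie algebras in characteristic zero," *J. Algebra* **193** (1997), 144–179.

[5] V. Guillemin, "A Jordan–Hölder decomposition for a certain class of infinite dimensional Lie algebras," *J. Differential Geom.* **2** (1968), 313–345.

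[6] V. Guillemin, "Infinite dimensional primitive Lie algebras," *J. Differential Geom.* **4** (1970), 257–282.

[7] K. Iohara and O. Mathieu, "Classification of simple Lie algebras on a lattice," *Proc. London Math. Soc.* **106** (2013), 508–564.

[8] V. G. Kac, *Vertex Algebras for Beginners*, 2nd ed., Amer. Math. Soc., 1998.

[9] V. G. Kac, "Classification of infinite-dimensional simple linearly compact Lie superalgebras," *Adv. Math.* **139** (1998), 1–55.

[10] V. G. Kac and A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.

[11] V. G. Kac and J. W. van de Leur, "On classification of superconformal algebras," in *Strings '88*, World Scientific, 1989, 77–106.

[12] N. Kawamoto, "Generalizations of Witt algebras over a field of characteristic zero," *Hiroshima Math. J.* **16** (1986), 417–426.

[13] O. Mathieu, "Classification of simple graded Lie algebras of finite growth," *Invent. Math.* **108** (1992), 455–519.

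[14] O. Mathieu, "Classification of Harish-Chandra modules over the Virasoro Lie algebra," *Invent. Math.* **107** (1992), 225–234.

[15] J. M. Osborn and K. Zhao, "Doubly $\mathbb Z$-graded Lie algebras containing a Virasoro algebra," *J. Algebra* **219** (1999), 266–298.

[16] J. Patera and H. Zassenhaus, "The higher rank Virasoro algebras," *Comm. Math. Phys.* **136** (1991), 1–14.

[17] Y. Su, "Classification of simple Harish-Chandra modules over the high rank Virasoro algebras," arXiv preprint, June 1999.
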